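\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newcommand{\Prf}{\noindent\textbf{Proof.\ }}
\newcommand{\bx}{\strut\hfill$\blacksquare$\medbreak}
\newcommand{\wot}{\textsc{wot}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\D}{{\mathcal{D}}}
\newcommand{\F}{{\mathcal{F}}}
\renewcommand{\H}{{\mathcal{H}}}
\newcommand{\K}{{\mathcal{K}}}
\renewcommand{\L}{{\mathcal{L}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\N}{{\mathcal{N}}}
\newcommand{\V}{{\mathcal{V}}}
\newcommand{\X}{{\mathcal{X}}}
\newcommand{\Y}{{\mathcal{Y}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fB}{{\mathfrak{B}}}
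\newcommand{\fJ}{{\mathfrak{J}}}
\newcommand{\fL}{{\mathfrak{L}}}
\newcommand{\fM}{{\mathfrak{M}}}
\newcommand{\fP}{{\mathfrak{P}}}
\newcommand{\fR}{{\mathfrak{R}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\fT}{{\mathfrak{T}}}
\newcommand{\fU}{{\mathfrak{U}}}
\newcommand{\fW}{{\mathfrak{W}}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Dilations and polynomial identities]
{Isometric Dilations of $n$-tuples satisfying a polynomial identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davidson, Kribs and Shpigel described the \wot-closed algebra generated
by the minimal isometric dilation of a contractive $n$-tuple of
matrices, and classified the dilation up to unitary equivalence. We do
both for contractive $n$-tuples on a separable Hilbert space,
$2\le n\le\infty$, assuming only that the algebra they generate
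satisfies some polynomial identity. The invariants are the pure rank,
together with a measure class and a multiplicity function on the space
of irreducible coisometric tuples of matrices. For an arbitrary
contractive $n$-tuple, we give a necessary and sufficient condition for
the same conclusions. They hold if, for a single $l\ge1$, the words of
length at most $l$ span fewer than $(l+1)(l+2)/2$ dimensions, and this
bound is sharp. Finally, for finite $n$, the least number of
polynomials which test for similarity to an irreducible $n$-tuple of
matrices is exactly $n$.
\end{abstract}
\maketitle

By the theorem of Frazho, Bunce and Popescu \cite{Fra,Bun,Pop1}, an
$n$-tuple $A$ with $\sum_i A_iA_i^*\le I$ dilates to an $n$-tuple $S$
of isometries with orthogonal ranges. For $A$ acting on a finite
dimensional space, Davidson, Kribs and Shpigel
\cite[Theorems 6.5 and 6.8]{DKS} determined the \wot-closed algebra
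$\fS$ generated by $S$ and found complete unitary invariants. The Cuntz
part of $S$ is a finite direct sum of dilations of irreducible tuples
of matrices, and $\fS$ contains the projection onto the space where
these matrices act.

The classification has since been carried over to product systems
\cite{Ful} and higher rank graphs \cite{BSW}, applied to rational Clark
measures \cite{JMS}, and revisited for infinitely many generators
\cite{BE}. These classification theorems keep the hypothesis of finite
dimension. For arbitrary $S$, there is the structure theorem of
Davidson, Katsoulis and Pitts \cite{DKP}, the theory of absolute
continuity \cite{DLP,Ken1,Ken2,MS}, and hyper-reflexivity \cite{FK}.
These results do not classify the Cuntz part, and Glimm's theorem
\cite{Gli} rules out a smooth classification in general. One infinite
dimensional class is well understood, namely commuting tuples. There
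the Cuntz part is an integral of Cuntz states \cite{Ath,Arv,BBD}, and
absolute continuity is governed by Henkin measures \cite{CD}, which
Chalmoukis and Hartz \cite{CH} characterized by means of an energy.

Matrices and commuting operators both satisfy polynomial identities.
Our purpose is to show that any identity at all is enough to give the
conclusions of \cite{DKS}, with direct integrals in place of direct
sums. This covers, for instance, matrices over any commutative algebra
of operators, and pairs of operators which each satisfy a quadratic
equation. No relation involving the adjoints is assumed, and the tuple
need not have any finite dimensional invariant subspace. The matrices
appear only in the dilation, where we find them using central
polynomials.

\section{Background}\label{S:background}

Hilbert spaces are separable, $2\le n\le\infty$, and infinite sums of
operators converge strongly. Let $\F_n$ be the free semigroup with unit
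$e$. Let $L=(L_i)$ be the left regular representation on
$\K_n=\ell^2(\F_n)$, with basis $\xi_w$, and let $\fL_n$ be the
\wot-closed algebra it generates.

Throughout, $A$ is a contractive $n$-tuple on $\V\ne0$ generating the
unital algebra $\fA$ (with no closure taken), and $S$ is its minimal
isometric dilation on $\H$. We write $\fS$ and $\fW$ for the unital
\wot-closed algebra and the von Neumann algebra generated by $S$. Put
$\Phi(X)=\sum_iA_iXA_i^*$ and $\Phi^\infty(I)=\lim_l\Phi^l(I)$. The
Wold decomposition \cite{Pop1} is $\H=\H_p\oplus\H_c$. Here $S$ is a
multiple of $L$ on $\H_p$, and the projection onto $\H_c$ is
$P_c=\lim_l\sum_{|w|=l}S_wS_w^*$. Thus $\Phi^\infty(I)=P_\V P_c|_\V$.

A subspace $\M$ is {\it co-invariant} if it is invariant for each
$S_i^*$. Its compression $B_i=P_\M S_i|_\M$ satisfies
$p(B)^*=p(S)^*|_\M$ for all polynomials $p$. If $\M\subset\H_c$, then
$B$ is {\it coisometric}, that is, $\sum_iB_iB_i^*=I$. A vector $\zeta$
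is {\it wandering} if $\{S_w\zeta\}$ is orthonormal. A representation
of Cuntz type is {\it finitely correlated} if it has a finite
dimensional cyclic co-invariant subspace. A tuple $Z$ of $k\times k$
matrices is {\it irreducible} if it generates $\fM_k$ as an algebra. We
denote its dilation by $S^Z$, acting on $\H_Z$, and the projection of
$\H_Z$ onto $\bbC^k$ by $P_Z$.

We use the following facts about dilations.
\begin{itemize}
\item[(D1)] If $\M$ is co-invariant, then the closed span $\fS[\M]$
reduces $S$, and $\fS[\M]\ominus\M$ is spanned by wandering vectors
\cite[Lemmas 3.1 and 3.4]{DKS}. This holds in any dimension.
\item[(D2)] Let $Z$ be an irreducible coisometric tuple in $\fM_k$.
Then only scalars satisfy $\sum_iZ_iXZ_i^*=X$, and every non-zero
co-invariant subspace of $\H_Z$ contains $\bbC^k$
\cite[Lemma 5.10 and Corollary 4.3]{DKS}. In particular, $S^Z$ has no
proper reducing subspace.
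\item[(D3)] There is a projection $P$, the {\it structure projection},
in the \wot-closed ideal of $\fS$ generated by the $S_i$, such that
$P\H$ is co-invariant and $\fS=\fW P+\fS P^\perp$. If $P\ne I$, then
$L_i\mapsto S_iP^\perp$ extends to a completely isometric weak-$*$
homeomorphism of $\fL_n$ onto $\fS P^\perp$ \cite{DKP}.
\item[(D4)] Every vector in $P^\perp\H$ is in the range of a bounded
operator $X:\K_n\to P^\perp\H$ with $XL_i=S_iX$
\cite[Theorem 2.7]{DLP}; see also \cite[\S4]{Ken1}.
\end{itemize}

Next we recall some algebra, for which \cite{Row} is a general
reference. An algebra is {\it PI} if a non-zero polynomial in
non-commuting variables vanishes identically on it. We call a tuple PI
if the algebra it generates is PI.
\begin{itemize}
\item[(P1)] The $k\times k$ matrices over a commutative ring satisfy
the standard identity of degree $2k$, and $\fM_k$ satisfies no identity
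of lower degree (Amitsur--Levitzki).
\item[(P2)] In a finitely generated unital PI algebra over $\bbC$,
every primitive quotient is a full matrix algebra, and the Jacobson
radical is nilpotent (Kaplansky; Razmyslov--Kemer--Braun \cite{Bra}).
\item[(P3)] For each $k$, there is a multilinear polynomial
$c=c(x_1,\dots,x_{k^2};y)$, where $y$ is a further list of variables,
which is alternating in the $x_i$ and whose values on $\fM_k$ are
scalars, not all zero (Razmyslov).
\end{itemize}
This $c$ vanishes on $\fM_r$ for $r<k$, as one sees by placing $\fM_r$
in a corner. Also, since an alternating form in $k^2+1$ variables
vanishes on $\fM_k$, this algebra satisfies the identity
\begin{equation}\label{E:span}
 c(x_1,\dots,x_{k^2};y)\,x_0=\sum_{i=1}^{k^2}
 c(x_1,\dots,x_{i-1},x_0,x_{i+1},\dots,x_{k^2};y)\,x_i .
\end{equation}

The next fact is needed only for $n=\infty$. A {\it T-ideal} is an
ideal of the non-unital free algebra on countably many generators which
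is invariant under all endomorphisms. It is {\it T-prime} if, whenever
it contains a product of two T-ideals, it contains one of them. Let
$\Lambda$ be the unital Grassmann algebra on generators
$\theta_1,\theta_2,\dots$. For $a,b\ge1$, let $\fM_{a,b}(\Lambda)$
consist of the matrices in $\fM_{a+b}(\Lambda)$ whose two diagonal
blocks are even and whose other blocks are odd.
\begin{itemize}
\item[(P4)] T-ideals satisfy the ascending chain condition. A proper
non-zero T-prime T-ideal is the ideal of identities of one of $\fM_r$,
$\fM_r(\Lambda)$ or $\fM_{a,b}(\Lambda)$ \cite{Kem}. Each of these
algebras has a multilinear polynomial whose values are central and not
all zero (Razmyslov, Kemer; see \cite{Bel}).
\end{itemize}

Finally, let $\X_k$ be the standard Borel space of unitary equivalence
classes of irreducible coisometric $n$-tuples in $\fM_k$. We identify
it with a Borel set of representatives, and put $\X=\bigcup_k\X_k$.
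Given a finite measure $\mu$ on $\X$ and a Borel function
$m:\X\to\{1,2,\dots,\infty\}$, define
\[
 N(\mu,m)=\int^\oplus Z\otimes I_{m(Z)}\,d\mu(Z),\qquad
 S(\mu,m)=\int^\oplus S^Z\otimes I_{m(Z)}\,d\mu(Z).
\]
Then $S(\mu,m)$ is the minimal isometric dilation of $N(\mu,m)$.

Standard multiplicity theory \cite[\S8.6]{Dix} applies to the liminal
C*-algebra generated by the coordinate functions on the compact set of
contractive tuples in $\fM_k$. It shows that every direct integral of
members of $\X$ is equivalent to some $N(\mu,m)$, that the class
$[\mu]$ and the function $m$ (almost everywhere) are complete
invariants, and that
\[
 \{N_i,N_i^*\}'=\int^\oplus I\otimes\B(\bbC^{m(Z)})\,d\mu
 \quad\text{for } N=N(\mu,m).
\]
Write $(\nu,m')\le(\mu,m)$ if $\nu\ll\mu$ and $m'\le m$ $\nu$-almost
everywhere. This holds exactly when $N(\nu,m')$ is equivalent to a
direct summand of $N(\mu,m)$.

\section{Main Results}\label{S:main}

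Given $\mu$, say that a Borel set $\Omega$, contained in some $\X_k$,
has {\it finite energy} if
\[
 \sum_{w\in\F_n}\Bigl|\int_\Omega\Tr Z_w\,d\mu(Z)\Bigr|^2<\infty .
\]
For $k=1$, this is the energy of \cite{CH}. As $\mu$ is finite, some
countable union of such sets contains each of them up to a null set.
Let $E$ be the complement of this union.

\begin{thm}\label{main}
Let $A$ be a contractive $n$-tuple on a separable Hilbert space $\V$,
$2\le n\le\infty$. Suppose that $\fA$ satisfies a polynomial identity
of degree at most $2d+1$.
\begin{enumerate}
\item The dilation is $S\simeq L^{(\alpha)}\oplus S(\mu,m)$, where
$\alpha=\rank(I-\Phi(I))$ and $\mu$ is concentrated on
$\X_1\cup\dots\cup\X_d$.
\item The data $\alpha$, $[\mu]$ and $m$ are complete unitary
invariants for $S$, and all such data occur. The pair $(\mu,m)$ is the
largest for which the equation
\[
 \sum_iN_i\Gamma A_i^*=\Gamma,\qquad N=N(\mu,m),
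\]
has a bounded solution $\Gamma$ whose range is cyclic for $N$.
\item The algebra $\fS$ contains the projection
$P=\int_E^\oplus P_Z\otimes I_{m(Z)}\,d\mu$, and
\[
 \fS=\int_E^\oplus\bigl(\B(\H_Z)P_Z\bigr)\otimes I_{m(Z)}\,d\mu(Z)
 \;+\;\fS P^\perp ,
\]
where $\fS P^\perp$ is canonically isomorphic to $\fL_n$. The range of
$P$ is the orthogonal complement in $\V$ of
$\{x\in\V:\sum_w|(A_wx,x)|^2<\infty\}$.
\end{enumerate}
\end{thm}

When $\dim\V<\infty$, the measure has finite support, $E$ is that
support, and we recover Theorems 6.5 and 6.8 of \cite{DKS}. In infinite
dimensions $E$ may be null even though $\mu\ne0$, so a Cuntz part need
not contribute any projection to $\fS$.

Theorem~\ref{main} is proved in
Sections~\ref{S:coinv}--\ref{S:algebra}. In fact we decompose the
dilation of an {\it arbitrary} $A$ as
$L^{(\alpha)}\oplus S(\mu,m)\oplus S_\infty$, and give a necessary and
sufficient condition on $A$ for $S_\infty$ to be absent
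(Theorem~\ref{criterion}). All the conclusions above, apart from the
bound $d$, hold under that condition.

We do not classify $S_\infty$. Section~\ref{S:growth} shows that it has
no smooth classification, even for tuples of the slowest growth which
does not force an identity. The last section lowers the number of
polynomials in the similarity test of \cite[Theorem 7.8]{DKS} from
$1+(n-1)d^2$ to the optimal value $n$.

\section{Co-invariant Subspaces}\label{S:coinv}

We begin with a known lifting lemma; compare \cite{BJKW}.

\begin{lem}\label{lift}
Let $A$ and $A'$ be contractive $n$-tuples on $\V$ and $\V'$ with
dilations $S$ and $S'$. Then $X\mapsto P_{\V'}X|_\V$ is a bijection
from the bounded solutions of $\sum_iS_i'XS_i^*=X$ onto the bounded
solutions of $\sum_iA_i'\Gamma A_i^*=\Gamma$. Each such $X$ satisfies
$XS_i=S_i'X$ and $XS_i^*=S_i'^*X$.
\end{lem}

\Prf Multiplying the equation for $X$ by $S_j$ on the right, or by
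$S_j'^*$ on the left, gives the last assertion. Co-invariance shows
that $\Gamma=P_{\V'}X|_\V$ solves the second equation. Put
$X_l=\sum_{|w|=l}S_w'\Gamma P_\V S_w^*$. Let $x\in\V$, $y\in\V'$ and
$l\ge|u|,|v|$. For $|w|=l$, we have $S_w^*S_ux\in\V$ and
$S_w'^*S_v'y\in\V'$. Hence $(XS_ux,S_v'y)=(X_lS_ux,S_v'y)$, and so
$\Gamma$ determines $X$.

Conversely, let $\Gamma$ be any solution. Then $\|X_l\|\le\|\Gamma\|$,
and the equation for $\Gamma$ shows that $(X_lS_ux,S_v'y)$ is constant
for $l\ge|u|,|v|$. Thus $X_l$ has a \wot-limit $X$, which compresses to
$\Gamma$. It solves the first equation because
$\sum_iS_i'X_lS_i^*=X_{l+1}$.
\bx

If $S$ or $S'$ is of Cuntz type, then conversely every $X$ with the two
intertwining properties solves the first equation.

The next lemma produces relations involving adjoints from purely
algebraic ones. For commuting tuples, fixed points are used in a
similar way in \cite{Pru}.

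\begin{lem}\label{adjoint}
Let $\M\subset\H_c$ be co-invariant with $P_\M\in\fW$, and let $B$ be
the compression of $S$ to $\M$. An operator on $\M$ which commutes with
every $B_i$ also commutes with every $B_i^*$.
\end{lem}

\Prf Such an operator satisfies
$\sum_iB_i\Gamma B_i^*=\Gamma\sum_iB_iB_i^*=\Gamma$. The dilation of
$B$ is $S|_{\fS[\M]}$. Lift $\Gamma$ by Lemma~\ref{lift} and extend by
zero to get $X\in\fW'$. Since $X$ commutes with $P_\M$, we have
$\Gamma=X|_\M$. This commutes with $S_i^*|_\M=B_i^*$.
\bx

Let $\fP$ be the free unital algebra on $n$ generators. For an ideal
$\fJ$ of $\fP$, put
\[
 \M(\fJ)=\{x\in\H_c : p(S)^*x=0\text{ for all }p\in\fJ\}.
\]
Subspaces of this kind appear in \cite{BBD,Pop2}. This one is
co-invariant. It is also invariant for $\fW'$, so its projection lies
in $\fW$.

Let $\fJ_k$ be the ideal of polynomials which vanish at every $n$-tuple
in $\fM_k$. Set $\M_k=\M(\fJ_k)$ and $\M_0=0$. These subspaces
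increase, and the compression of $S$ to $\M_k$ generates an algebra
which satisfies all the identities of $\fM_k$.

\begin{lem}\label{key}
Suppose that $\H=\H_c$ and $k\ge1$. Let $\M\ne0$ be co-invariant.
Suppose that the unital algebra generated by the compression of $S$ to
$\M$ satisfies an identity $f$ which fails in $\fM_{k+1}$. Then
$\M_k\ne0$.
\end{lem}

\Prf The polynomial $f$ has no constant term, so it fails in $\fM_r$
for all $r>k$.

First suppose that $n$ is finite, and let $B$ be the compression. By
(P2), each primitive quotient of its algebra is some $\fM_r$ with
$r\le k$. So the ideal $\fJ_k(B)$ lies in the radical, and is
nilpotent. Choose $b\ne0$ in its last non-zero power, or $b=I$ if the
ideal is zero. Then $p(B)^*b^*=(b\,p(B))^*=0$ for all $p\in\fJ_k$.
Hence the range of $b^*$ lies in $\M_k$.

Now let $n=\infty$, so that T-ideals are ideals of $\fP$. By (P4),
there is a T-ideal $\fT$ which is maximal subject to $f\in\fT$ and
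$\M(\fT)\ne0$. It does not contain all the generators, because
$\H=\H_c$. We claim that it is T-prime. Suppose that
$\fT_1\fT_2\subset\fT$, where the T-ideals $\fT_1$ and $\fT_2$ strictly
contain $\fT$, and take $0\ne x\in\M(\fT)$. As $\M(\fT_1)=0$, there is
a $p\in\fT_1$ with $p(S)^*x\ne0$. This vector belongs to $\M(\fT_2)$,
contrary to maximality.

If $\fT$ is the ideal of identities of $\fM_r$, then $r\le k$ and
$\M_k\supset\M(\fT)\ne0$, as required. Otherwise it is the ideal of
identities of an algebra $\fR\subset\fM_s(\Lambda)$, equal either to
$\fM_s(\Lambda)$ or to $\fM_{a,b}(\Lambda)$ with $a+b=s$. We exclude
this by constructing a polynomial $g\notin\fT$ whose values on $\fR$
are central and nilpotent of bounded index.

Let $h$ be the standard polynomial of degree $2s$. Put $u=I$ in the
first case, and $u=e_{1s}+e_{s1}$ in the second. For distinct
generators of $\Lambda$ with product
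$z=\theta_{i_1}\cdots\theta_{i_{2s}}$, we have
\[
 h(\theta_{i_1}u,\dots,\theta_{i_{2s}}u)=(2s)!\,z\,u^2 .
\]
Multiplying by matrix units from the diagonal blocks shows that the
central element $zI$ lies in the ideal of $\fR$ generated by the values
of $h$. Let $c'$ be the central polynomial of (P4), and suppose that
$c'(r_1,\dots,r_t)\ne0$. Form $z$ from generators which do not occur in
the $r_j$. Then $c'(zr_1,r_2,\dots,r_t)=z\,c'(r_1,\dots,r_t)\ne0$.
Therefore
\[
 g=c'\bigl(y_0\,h(y_1,\dots,y_{2s})\,y_{2s+1},\,x_2,\dots,x_t\bigr)
\]
is central on $\fR$ and is not an identity.

Say $g$ has $l$ variables. By (P1), it vanishes on matrices with even
entries. So the entries of any value of $g$ lie in the ideal of
$\Lambda$ generated by the $ls^2$ odd parts of the entries of the
arguments. The $(ls^2+1)$st power of that ideal is zero. Hence
$g^{ls^2+1}\in\fT$.

Let $B$ now be the compression of $S$ to $\M(\fT)$. Any value $\Gamma$
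of $g$ on the non-unital algebra generated by $B$ is nilpotent and
commutes with each $B_i$. By Lemma~\ref{adjoint}, it commutes with each
$B_i^*$, and hence with $\Gamma^*$. So $\Gamma=0$. Thus adjoining $g$
to the T-ideal $\fT$ does not change $\M(\fT)$, which contradicts
maximality.
\bx

\section{The Cuntz Case}\label{S:cuntz}

For any $S$, define
\[
 \H_k=\fS[\M_k]\ominus\fS[\M_{k-1}],\qquad \N_k=\M_k\cap\H_k,\qquad
 \H_\infty=\H_c\ominus\bigoplus_{k\ge1}\H_k .
\]
All of these subspaces are invariant for $\fW'$, so their projections
lie in $\fW$. By (D1), $\H_k$ and $\H_\infty$ reduce $S$. In
particular, $P_{\H_k}$ commutes with $P_{\M_k}$, so that
$\N_k=P_{\H_k}\M_k$ and $\fS[\N_k]=\H_k$.

Put $\N=\bigoplus_k\N_k$, and call the compression of $S$ to $\N$ the
{\it canonical tuple} of $S$. Its dilation is the restriction of $S$ to
$\H_c\ominus\H_\infty$. The construction respects unitary equivalence
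and direct sums. It also respects direct integrals, since each $\M_k$
is the common kernel in $\H_c$ of countably many decomposable
operators.

\begin{lem}\label{matrix}
If a coisometric tuple $B$ generates a unital algebra isomorphic to
$\fM_k$, then it is unitarily equivalent to a multiple of a member of
$\X_k$.
\end{lem}

\Prf The $B_i^*$ have a minimal invariant subspace $\V_0$ of dimension
$k$. The compression $Z$ of $B$ to $\V_0$ is irreducible and
coisometric. Matrix units for the algebra generated by the $B_i^*$
provide a bounded invertible operator $T$, defined on $\V_0\otimes\L$
for some Hilbert space $\L$, with $B_i^*T=T(Z_i^*\otimes I)$. Then
\[
 T^*T=\sum_iT^*B_iB_i^*T=\sum_i(Z_i\otimes I)\,T^*T\,(Z_i^*\otimes I).
\]
Applying (D2) to each slice gives $T^*T=I\otimes Y$. So
$T(I\otimes Y^{-1/2})$ is the required unitary.
\bx

\begin{thm}\label{homog}
The compression of $S$ to $\N_k$ is a direct integral of members of
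$\X_k$.
\end{thm}

\Prf Call this compression $B$. Let $c$ be the polynomial of (P3), and
let $\C$ be the countable set of values of $c$ at words in $B$. Since
the algebra of $B$ satisfies the identities of $\fM_k$, the members of
$\C$ commute with each $B_i$. By Lemma~\ref{adjoint}, they lie in the
centre of the von Neumann algebra generated by $B$.

We claim that $\K=\bigcap_{C\in\C}\ker C^*$ is zero. If $k=1$, then
$\C$ contains a non-zero scalar, so let $k\ge2$. The subspace $\K$ is
co-invariant. By multilinearity, $c$ is an identity for the algebra of
the compression to $\K$, and $c$ fails in $\fM_k$. If $\K\ne0$, then
Lemma~\ref{key} applied to $S|_{\H_k}$ gives $\M_{k-1}\cap\H_k\ne0$.
This is contrary to the definition of $\H_k$.

Decompose $B=\int^\oplus B(\omega)\,d\nu(\omega)$ over a masa of
$\{B_i,B_i^*\}'$. For almost every $\omega$, the tuple $B(\omega)$ is
coisometric, has no proper reducing subspace, and is annihilated by
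$\fJ_k$. The masa contains $\C$. So for almost every $\omega$, the
operators $C(\omega)$ are scalars, and they are not all zero because
$\K=0$.

Fix such an $\omega$, and let $\fB$ be the unital algebra generated by
$B(\omega)$. All values of $c$ on $\fB$ are scalar, and one of them is
$I$. By \eqref{E:span}, $\dim\fB\le k^2$. On the other hand, $c$ does
not vanish on a simple quotient $\fM_r$ of $\fB$, so $r\ge k$.
Therefore $\fB\simeq\fM_k$. By Lemma~\ref{matrix}, $B(\omega)$ is
equivalent to a member of $\X_k$.
\bx

\begin{lem}\label{model}
If $S=S(\mu,m)$, then $\H_\infty=0$, the canonical tuple is $N(\mu,m)$,
and $\fW=\int^\oplus\B(\H_Z)\otimes I_{m(Z)}\,d\mu$.
\end{lem}

\Prf Consider first $S^Z$ with $Z\in\X_k$. For $j<k$, the ideal $\fJ_j$
does not annihilate $Z$. So $\M_j=0$ by (D2). Since
$\M_k\supset\bbC^k$, it follows that $\H_k=\H_Z$ and $\N_k=\M_k$. The
commutant of $S^Z$ and its adjoints is trivial. By Lemma~\ref{lift},
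the same is true of the compression to $\N_k$. So Theorem~\ref{homog}
shows that $\dim\N_k=k$, and thus $\N_k=\bbC^k$. Integration gives the
first two assertions.

An operator $X\in\fW'$ commutes with $P_\N$, and $X|_\N$ commutes with
$N(\mu,m)$ and its adjoints. So $X|_\N=\int^\oplus I\otimes X_Z\,d\mu$.
As $\N$ is cyclic, $X=\int^\oplus I_{\H_Z}\otimes X_Z\,d\mu$. All
bounded operators of this form lie in $\fW'$, and taking commutants
yields $\fW$.
\bx

\section{The General Case}\label{S:general}

\begin{thm}\label{decomp}
For every contractive $n$-tuple $A$,
\[
 S\simeq L^{(\alpha)}\oplus S(\mu,m)\oplus S_\infty ,
\]
where $S_\infty$ is of Cuntz type and has no PI compression to a
non-zero co-invariant subspace. The numbers $\alpha$ and $m(Z)$, the
class $[\mu]$ and the equivalence class of $S_\infty$ are determined by
$S$, and $\alpha=\rank(I-\Phi(I))$.
\end{thm}

\Prf By Theorem~\ref{homog}, the canonical tuple is some $N(\mu,m)$.
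This gives the decomposition, with $S_\infty=S|_{\H_\infty}$. Any
identity fails in $\fM_{k+1}$ for large $k$, and
$\M_k\cap\H_\infty=0$. So Lemma~\ref{key} gives the stated property of
$S_\infty$. Conversely, given any decomposition of this kind,
Lemma~\ref{model} shows that the last summand acts on $\H_\infty$ and
that $N(\mu,m)$ is the canonical tuple. This proves uniqueness.

The multiplicity $\alpha$ is the rank of $Q=I-\sum_iS_iS_i^*$. Since
$QS_w=0$ for $w\ne e$, minimality shows that $Q\V$ is dense in $Q\H$.
Hence $Q$ has the same rank as $P_\V Q|_\V=I-\Phi(I)$.
\bx

To decide from $A$ whether $S_\infty$ is present, identify the
homogeneous polynomials of degree $l$ with vectors in
$\ell^2(\{w:|w|=l\})$. Let $\Pi_{d,l}$ be the projection onto the
orthogonal complement of those which lie in $\fJ_d$. (For finite $n$,
its range is the span of the matrix product states of bond dimension
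$d$; see \cite{NV}.) Let $\mathbf A_l$ be the row operator
$[A_w]_{|w|=l}$, and put
\[
 Y_d=\lim_{l\to\infty}\mathbf A_l(\Pi_{d,l}\otimes I)\mathbf A_l^*,
 \qquad F_d=\lim_{j\to\infty}\Phi^j(Y_d).
\]
The proof below shows that these strong limits exist.

\begin{thm}\label{criterion}
For a contractive $n$-tuple $A$, the following are equivalent.
\begin{enumerate}
\item $\H_\infty=0$.
\item The Cuntz part of $S$ is a direct integral of finitely correlated
representations.
\item $S$ is equivalent to the dilation of a direct sum of PI tuples.
\item $\sup_dF_d=\Phi^\infty(I)$.
\end{enumerate}
If $\fA$ satisfies an identity of degree at most $2d+1$, then these
conditions hold and $\mu$ is concentrated on $\X_1\cup\dots\cup\X_d$.
\end{thm}

\Prf We start with the last assertion. Let $Q$ be the projection onto
the reducing subspace $\H'=\H_c\ominus\fS[\M_d]$. The closure $\M$ of
$Q\V$ is co-invariant, and $p(S)^*Qx=Qp(A)^*x$ for $x\in\V$. So the
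algebra of the compression to $\M$ is a quotient of $\fA$. It therefore
satisfies the given identity, which fails in $\fM_{d+1}$ by (P1). As
$\M_d\cap\H'=0$, Lemma~\ref{key} applied to $S|_{\H'}$ forces $\M=0$.
Thus $\H'$ is orthogonal to $\V$, and it is zero by minimality.

This also shows that (3) implies (1). If (1) holds, then $S$ is the
dilation of the direct sum of the zero tuple on $\bbC^\alpha$ and the
compressions to the $\N_k$. This gives (3), and (2) is clear. A
finitely correlated representation has $\fS[\M_k]=\H$ for large $k$, so
(2) implies (1) by integration.

It remains to consider (4). The row $\mathbf S_l=[S_w]_{|w|=l}$ is an
isometry, and is unitary over $\H_c$. So
$Q_l=\mathbf S_l(\Pi_{d,l}\otimes I)\mathbf S_l^*$ restricts on $\H_c$
to the projection onto the common kernel of the $p(S)^*$, for
$p\in\fJ_d$ homogeneous of degree $l$. These kernels decrease with $l$,
because $p(S)\H_c$ is spanned by the subspaces $p(S)S_i\H_c$. As
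$\fJ_d$ is spanned by homogeneous elements, their intersection is
$\M_d$. On $\H_p$, we have $Q_l\le\sum_{|w|=l}S_wS_w^*\to0$. Hence
$Q_l\to P_{\M_d}$, and $Y_d=P_\V P_{\M_d}|_\V$.

The projections $\sum_{|w|=j}S_wP_{\M_d}S_w^*$ increase to the
projection onto $\fS[\M_d]$, and they compress to $\Phi^j(Y_d)$.
Consequently
\[
 \Phi^\infty(I)-\sup_dF_d=P_\V P_{\H_\infty}|_\V .
\]
By minimality, this vanishes if and only if $\H_\infty=0$.
\bx

The pair $(\mu,m)$ can also be found without constructing the dilation
of $A$.

\begin{thm}\label{invariants}
Let $A$ be any contractive $n$-tuple, with $(\mu,m)$ as in
Theorem~\ref{decomp}. Let $N'=N(\nu,m')$ act on $\N'$. Then
$(\nu,m')\le(\mu,m)$ if and only if there is a bounded operator
$\Gamma:\V\to\N'$ such that
\[
 \sum_iN_i'\Gamma A_i^*=\Gamma\qquad\text{and}\qquad
 \overline{\spn}\,\{N'_w\Gamma\V:w\in\F_n\}=\N' .
\]
\end{thm}

\Prf Put $S'=S(\nu,m')$. If $(\nu,m')\le(\mu,m)$, we may regard $S'$ as
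a summand of $S$. Let $X$ be the projection onto that summand. By
Lemma~\ref{lift}, $\Gamma=P_{\N'}X|_\V$ solves the equation. The
vectors $N_w'\Gamma x=P_{\N'}XS_wx$, for $x\in\V$, span $\N'$.

Conversely, lift $\Gamma$ to $X$ by Lemma~\ref{lift}. The projection
$Q$ onto $\ker X^*$ commutes with $S'$ and its adjoints. By
Lemma~\ref{model}, it commutes with $P_{\N'}$. So
$Q\Gamma=P_{\N'}QX|_\V=0$, and $Q|_{\N'}$ commutes with $N'$. Hence
$Q\N'=0$, and so $Q=0$. The polar decomposition of $X$ now exhibits
$S'$ as a summand of $S$. Passing to canonical tuples, $N'$ is a
summand of $N(\mu,m)$.
\bx

These three theorems prove parts (1) and (2) of Theorem~\ref{main}. To
see that all data occur, take $A=0_\alpha\oplus N(\mu,m)$. This
satisfies the standard identity of degree $2d$ when $\mu$ is
concentrated on $\X_1\cup\dots\cup\X_d$.

\section{The Algebra}\label{S:algebra}

We now locate the structure projection $P$ of (D3). The following lemma
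is a consequence of \cite{DKP,DLP}. A description of the same subspace
by superharmonic operators is given in \cite{MS}.

\begin{lem}\label{summable}
Suppose that $S$ has a wandering vector.
\begin{enumerate}
\item $P$ annihilates every wandering vector.
\item If $a_w=\sum_{j=1}^k(S_wx_j,y_j)$ is square summable over $\F_n$,
then $\sum_j(Px_j,y_j)=0$.
\item $\D=\{x:\sum_w|(S_wx,y)|^2<\infty\text{ for all }y\in\H\}$ is a
dense linear subspace of $P^\perp\H$.
\item $P\H$ is the orthogonal complement in $\V$ of the set of $x\in\V$
with $\sum_w|(A_wx,x)|^2<\infty$.
\end{enumerate}
\end{lem}

\Prf Let $\zeta$ be wandering. The functional $X\mapsto(X\zeta,\zeta)$
vanishes on the \wot-closed ideal generated by the $S_i$. So
$(P\zeta,\zeta)=0$, which is (1).

For (2), put $\eta=\sum_w\bar a_wS_w\zeta$. The functionals
$X\mapsto\sum_j(Xx_j,y_j)$ and $X\mapsto(X\zeta,\eta)$ agree on words,
and hence on $\fS$. The second one vanishes at $P$.

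By (2), $\D\subset P^\perp\H$. If $X$ is an intertwiner as in (D4),
then $(S_wX\xi_u,y)=(\xi_{wu},X^*y)$, so that $X\xi_u\in\D$. Thus (D4)
gives (3).

By (1) and (D1), $P\le P_\V$. By (2), the vectors described in (4) are
orthogonal to $P\H$. They include $x'=P_\V x$ for every $x\in\D$, since
$(A_wx',x')=(S_wx,x')$. By (3), these $x'$ are dense in
$\V\ominus P\H$.
\bx

\begin{thm}\label{algebra}
If $\H_\infty=0$, then part $(3)$ of Theorem~\ref{main} holds, and $P$
is the structure projection.
\end{thm}

\Prf Both $\H_p$ and $\H_c\ominus\N$ are spanned by wandering vectors.
They are not both zero, since $\H_Z\ne\bbC^k$ when $n\ge2$. So
Lemma~\ref{summable} applies, and the structure projection satisfies
$P\le P_\N$.

By Lemma~\ref{model}, $P=\int^\oplus P(Z)\otimes I\,d\mu$, where almost
every $P(Z)$ is a subprojection of $P_Z$ with co-invariant range. As
$Z$ is irreducible, $P(Z)$ is $0$ or $P_Z$. Thus
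$P=\int_{E'}^\oplus P_Z\otimes I\,d\mu$ for some Borel set $E'$. In
view of (D3) and Lemmas~\ref{model} and \ref{summable}(4), it only
remains to prove that $E'=E$ up to a null set.

Let $e_1,\dots,e_k$ be the standard basis of $\bbC^k$, and let $f$ be
the first basis vector of the multiplicity space. Suppose that
$\Omega\subset\X_k$ has finite energy, and put
$x_j=\chi_\Omega\,e_j\otimes f$. Then
$\sum_j(S_wx_j,x_j)=\int_\Omega\Tr Z_w\,d\mu$. By
Lemma~\ref{summable}(2),
\[
 k\,\mu(\Omega\cap E')=\sum_j(Px_j,x_j)=0 .
\]
So $E'\subset E$ up to a null set.

Now let $\Omega_0$ be any Borel subset of $\X_k\setminus E'$, and let
$\varepsilon>0$. The vectors $\chi_{\Omega_0}e_j\otimes f$ lie in
$P^\perp\H$, so they can be approximated by vectors $x_j\in\D$. Let
$T(Z)$ be the $k\times k$ matrix whose $j$th column is the component of
$x_j(Z)$ in $\bbC^k\otimes f$. If the approximation is close enough,
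then $\|T(Z)-I\|\le1/2$ on a set $\Omega\subset\Omega_0$ with
$\mu(\Omega_0\setminus\Omega)<\varepsilon$. Define
$y_j(Z)=\chi_\Omega(Z)\,(T(Z)^*)^{-1}e_j\otimes f$. Since $\bbC^k$ is
co-invariant for $S^Z$,
\[
 \sum_j(S_wx_j,y_j)=\int_\Omega\Tr\bigl(T(Z)^{-1}Z_wT(Z)\bigr)\,d\mu
 =\int_\Omega\Tr Z_w\,d\mu .
\]
The left side is square summable because $x_j\in\D$. So $\Omega$ has
finite energy. Hence $\Omega_0$ is, up to a null set, a countable union
of subsets of finite energy. Therefore $E\subset E'$ up to a null set.
\bx

This completes the proof of Theorem~\ref{main}. It also shows that $E$
depends only on the class of $\mu$.

\begin{rem}
Every atom $Z$ of $\mu$ belongs to $E$. Indeed, let $\lambda_j$ be the
eigenvalues of the map $X\mapsto\sum_iZ_iXZ_i^*$ on $\fM_k$. They lie
in the closed unit disc, and one of them is $1$. For $0<r<1$,
\[
 \sum_wr^{|w|}|\Tr Z_w|^2=\sum_j\operatorname{Re}\frac1{1-r\lambda_j}
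 \ge\frac1{1-r}.
\]
So $\{Z\}$ has infinite energy, and the last paragraph of the proof
shows that $Z\in E$.

If $\dim\V<\infty$, then the commutant of the Cuntz part is finite
dimensional by Lemma~\ref{lift}. So $\mu$ has finite support, $m$ is
finite, and $P\H=\N\subset\V$. This is the situation of \cite{DKS}.
\end{rem}

\begin{eg}
Fix $Z\in\X_k$, and let $\mu$ be the image of normalized arc length
under $t\mapsto e^{it}Z$. All terms of the energy of $\X_k$ vanish
except the one with $w=e$. So $E$ is null, and the dilation of
$N(\mu,1)$ generates a copy of $\fL_n$.

On the other hand, $E$ need not consist of atoms. Let $A$ consist of
the $n=2r$ unit translations on $\ell^2(\bbZ^r)$, each divided by
$\sqrt n$. Here $\mu$ is the non-atomic joint spectral measure. If $G$
is the Green function of the simple random walk, then
\[
 \sum_w|(A_wx,\delta_0)|^2=\sum_{g\in\bbZ^r}G(g)\,|x(-g)|^2 .
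\]
For $r\ge3$, $G$ is finite, and Lemma~\ref{summable}(4) applied to the
basis vectors gives $P=0$. For $r\le2$, $G$ is identically infinite. So
$P_\V\D=0$, and $P=P_\V$.
\end{eg}

\section{Growth}\label{S:growth}

Let $n$ be finite, and put $d_l(A)=\dim\spn\{A_w:|w|\le l\}$. This
sequence is bounded under the hypothesis of \cite{DKS}. We determine
exactly how large it may be allowed to become.

\begin{thm}\label{growth}
If $d_l(A)<(l+1)(l+2)/2$ for some $l\ge1$, then $A$ is PI, and
Theorem~\ref{main} applies.

There are coisometric pairs with $d_l(A)=(l+1)(l+2)/2$ for all $l$ and
$\H_\infty=\H$. Moreover, the dilations of pairs with this growth have
no smooth classification up to unitary equivalence.
\end{thm}

\Prf The hypothesis implies that $d_j-d_{j-1}\le j$ for some $j\ge1$.
By Bergman's gap theorem, in the form \cite[Lemma 2.4]{KL}, the growth
of $\fA$ is then at most linear. A finitely generated algebra of at
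most linear growth is PI \cite{SSW}.

Fix a scalar $q$ of modulus one which is not a root of unity. Let
$A=(U_1,U_2)/\sqrt2$, where the $U_i$ are unitaries with
$U_1U_2=qU_2U_1$. Such pairs are the representations of an irrational
rotation algebra. As this algebra is simple, the monomials
$U_1^aU_2^b$ are linearly independent. So $d_l(A)=(l+1)(l+2)/2$.

Let $A'$ be a second such pair, and suppose that
$\sum_iA_i'\Gamma A_i^*=\Gamma$. The maps $\beta_i(X)=U_i'XU_i^*$ are
commuting isometries, and their average fixes $\Gamma$. We use the
familiar Choquet--Deny argument:
\[
 \|(\beta_1-\beta_2)\Gamma\|
 =2^{-l}\|(\beta_1-\beta_2)(\beta_1+\beta_2)^l\Gamma\|
 \le2^{1-l}\binom l{\lfloor l/2\rfloor}\|\Gamma\|\longrightarrow0 .
\]
Thus $\Gamma$ intertwines the two pairs of unitaries. Conversely, any
such intertwiner solves the equation. In the proof of Lemma~\ref{lift},
we then have $X_l|_\V=\Gamma$ and $X_l^*|_{\V'}=\Gamma^*$. So the
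bijection of that lemma preserves products and adjoints.

It follows that $\fW'\simeq\{U_1,U_2\}'$, and that two dilations are
equivalent exactly when the pairs are. In the representation given by
the trace, $\fW'$ is a II$_1$ factor. Since the commutant of $S(\mu,m)$
is type I, this forces $\H_\infty=\H$. Finally, the rotation algebra is
not type I, so its irreducible representations have no smooth
classification \cite{Gli}.
\bx

\section{Similarity}\label{S:similarity}

Our invariants give the following extension of
\cite[Corollary 7.3]{DKS}.

\begin{cor}
Quasi-similar contractive $n$-tuples $A$ and $B$ have the same $[\mu]$
and $m$. If they are PI, then the Cuntz parts of their dilations are
unitarily equivalent.
\end{cor}

\Prf There is an operator $T$ with dense range such that
$TB_i^*=A_i^*T$. If $\Gamma$ satisfies the conditions of
Theorem~\ref{invariants} for $A$, then $\Gamma T$ satisfies them for
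$B$. The same holds with $A$ and $B$ exchanged.
\bx

We end with the polynomial test for similarity. The proof is a general
position argument of the usual kind. It concerns the zeros of the
polynomials among $d\times d$ matrices; we do not claim that they
generate the annihilating ideal.

\begin{thm}
Let $2\le n<\infty$, and let $A$ be an irreducible $n$-tuple in
$\fM_d$. There are $n$ polynomials $p_1,\dots,p_n$ such that an
$n$-tuple $B$ in $\fM_d$ is similar to $A$ if and only if $p_j(B)=0$
for all $j$. No set of $n-1$ polynomials has this property.
\end{thm}

\Prf Any $n-1$ polynomials vanishing at $A$ impose $(n-1)d^2$ scalar
equations on a space of dimension $nd^2$. So their zero set has
dimension at least $d^2$ at $A$. The similarity orbit has dimension
only $d^2-1$, which proves the last assertion.

For $d=1$, take $p_j=x_j-A_j$. Suppose that $d\ge2$, and let
$\fJ=\{p:p(A)=0\}$. This is a maximal ideal which does not contain the
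commutator ideal $\fJ_1$. So there is a $p_0\in\fJ$ with
$p_0-1\in\fJ_1$.

For $2\le k\le d$, let $\Y_k$ be the Zariski open set of irreducible
$n$-tuples in $\fM_k$ which are not similar to $A$. The kernel of
evaluation at $B\in\Y_k$ is a maximal ideal containing neither $\fJ$
nor $\fJ_1$. So evaluation at $B$ maps $\fJ\cap\fJ_1$ onto $\fM_k$. For
a fixed finite dimensional subspace, surjectivity is an open condition
on $B$. Since $\Y_k$ is Noetherian, one finite dimensional subspace
$\fU\subset\fJ\cap\fJ_1$ maps onto $\fM_k$ for all these $k$ and $B$.

Let $D$ be the dimension of the affine space
$\mathcal P=(p_0+\fU)\times\fU^{n-1}$, and consider
\[
 \{(p,B)\in\mathcal P\times\Y_k : p_1(B)=\dots=p_n(B)=0\}.
\]
Its fibres over $\Y_k$ have dimension $D-nk^2$, so it has dimension at
most $D$. Each non-empty fibre over $\mathcal P$ contains a similarity
orbit, of dimension $k^2-1>0$. Hence its projection to $\mathcal P$ has
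dimension less than $D$.

Choose $p$ outside these finitely many projections. Then $p(A)=0$, and
$p$ has no zero in any $\Y_k$. It has no scalar zero either, since
$p_1-1\in\fJ_1$. If $B$ is a zero of $p$ in $\fM_d$, then so is each of
its irreducible composition factors. Such a factor must be similar to
$A$, and so it is all of $B$.
\bx

\begin{thebibliography}{99}

\bibitem{Arv} W. Arveson, {\it Subalgebras of C*-algebras III:
Multivariable operator theory}, Acta Math. {\bf 181} (1998).

\bibitem{Ath} A. Athavale, {\it On the intertwining of joint
isometries}, J. Operator Theory {\bf 23} (1990).

\bibitem{Bel} A. Ya. Belov, {\it No associative PI-algebra coincides
with its commutant}, Siberian Math. J. {\bf 44} (2003).

\bibitem{BBD} B. V. R. Bhat, T. Bhattacharyya and S. Dey, {\it Standard
noncommuting and commuting dilations of commuting tuples}, Trans. Amer.
Math. Soc. {\bf 356} (2004).

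\bibitem{BJKW} O. Bratteli, P. Jorgensen, A. Kishimoto and R. Werner,
{\it Pure states on $\mathcal O_d$}, J. Operator Theory {\bf 43}
(2000).

\bibitem{Bra} A. Braun, {\it The nilpotency of the radical in a
finitely generated PI ring}, J. Algebra {\bf 89} (1984).

\bibitem{BE} A. Brothier and D. E. Evans, {\it Representations of the
infinite Cuntz algebra}, arXiv:2610.08094.

\bibitem{BSW} A. Brothier, A. Sims and D. Wijesena, {\it Classification
of representations of higher-rank graph C*-algebras}, arXiv:2604.15883.

\bibitem{Bun} J. Bunce, {\it Models for $n$-tuples of noncommuting
operators}, J. Funct. Anal. {\bf 57} (1984).

\bibitem{CH} N. Chalmoukis and M. Hartz, {\it Potential theory and
boundary behavior in the Drury--Arveson space}, arXiv:2410.07773.

\bibitem{CD} R. Clou\^atre and K. R. Davidson, {\it Absolute continuity
for commuting row contractions}, J. Funct. Anal. {\bf 271} (2016).

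\bibitem{DKP} K. R. Davidson, E. Katsoulis and D. R. Pitts, {\it The
structure of free semigroup algebras}, J. Reine Angew. Math. {\bf 533}
(2001).

\bibitem{DKS} K. R. Davidson, D. W. Kribs and M. E. Shpigel, {\it
Isometric dilations of non-commuting finite rank $n$-tuples}, Canad. J.
Math. {\bf 53} (2001); arXiv:math/0411521.

\bibitem{DLP} K. R. Davidson, J. Li and D. R. Pitts, {\it Absolutely
continuous representations and a Kaplansky density theorem for free
semigroup algebras}, J. Funct. Anal. {\bf 224} (2005).

\bibitem{Dix} J. Dixmier, {\it C*-algebras}, North-Holland, 1977.

\bibitem{Fra} A. Frazho, {\it Models for noncommuting operators},
J. Funct. Anal. {\bf 48} (1982).

\bibitem{Ful} A. H. Fuller, {\it Finitely correlated representations of
product systems of C*-correspondences over $\mathbb N^k$},
arXiv:1006.4571.

\bibitem{FK} A. H. Fuller and M. Kennedy, {\it Isometric tuples are
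hyperreflexive}, arXiv:1206.5568.

\bibitem{Gli} J. Glimm, {\it Type I C*-algebras}, Ann. of Math.
{\bf 73} (1961).

\bibitem{JMS} M. T. Jury, R. T. W. Martin and E. Shamovich, {\it
Non-commutative rational Clark measures}, arXiv:2201.08045.

\bibitem{Kem} A. R. Kemer, {\it Ideals of identities of associative
algebras}, Transl. Math. Monographs {\bf 87}, Amer. Math. Soc., 1991.

\bibitem{Ken1} M. Kennedy, {\it Wandering vectors and the reflexivity
of free semigroup algebras}, arXiv:0909.3479.

\bibitem{Ken2} M. Kennedy, {\it The structure of an isometric tuple},
arXiv:1001.3182.

\bibitem{KL} G. Krause and T. Lenagan, {\it Growth of algebras and
Gelfand--Kirillov dimension}, revised ed., Amer. Math. Soc., 2000.

\bibitem{MS} P. Muhly and B. Solel, {\it Representations of Hardy
algebras: absolute continuity, intertwiners, and superharmonic
operators}, Integral Equations Operator Theory {\bf 70} (2011).

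\bibitem{NV} M. Navascu\'es and T. V\'ertesi, {\it Bond dimension
witnesses and the structure of homogeneous matrix product states},
Quantum {\bf 2} (2018).

\bibitem{Pop1} G. Popescu, {\it Isometric dilations for infinite
sequences of noncommuting operators}, Trans. Amer. Math. Soc. {\bf 316}
(1989).

\bibitem{Pop2} G. Popescu, {\it Operator theory on noncommutative
varieties}, Indiana Univ. Math. J. {\bf 55} (2006).

\bibitem{Pru} B. Prunaru, {\it Some exact sequences for Toeplitz
algebras of spherical isometries}, Proc. Amer. Math. Soc. {\bf 135}
(2007).

\bibitem{Row} L. H. Rowen, {\it Polynomial identities in ring theory},
Academic Press, 1980.

\bibitem{SSW} L. W. Small, J. T. Stafford and R. B. Warfield, {\it
Affine algebras of Gelfand--Kirillov dimension one are PI}, Math. Proc.
Cambridge Philos. Soc. {\bf 97} (1985).

\end{thebibliography}
\end{document}
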